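# Closed Riemannian manifolds with no closed hypersurface of constant k-curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every closed Riemannian manifold contains closed hypersurfaces of every sufficiently large constant mean curvature. We show that no such theorem holds for any higher-order mean curvature $\sigma_k$. For each $n\ge2$ there are real-analytic metrics on $T^{n+1}$, arbitrarily close to flat, for which the elliptic equation $\sigma_k=c$ has no closed immersed solution for any $c>0$ and any $3\le k\le n$, while $\sigma_2=c$ is solvable for at most countably many $c>0$. There are also metrics on $S^3$, arbitrarily close to round, with no closed immersed surface whose extrinsic curvature is a positive rational constant. No bound on topology, area or second fundamental form is assumed. Both results follow from a symmetry theorem for generic torus-invariant metrics.

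## 1. Introduction

Let $(M^{n+1},g)$ be a closed Riemannian manifold, $n\ge2$. For a smooth immersed hypersurface with unit normal $N$, put $A(X,X')=g(\nabla_XN,X')$. Its *$k$-curvature* $\sigma_k(A)$ is the $k$-th elementary symmetric function of the principal curvatures. A **$(k,c)$-hypersurface** is a closed connected immersed hypersurface with
$$\sigma_k(A)=c,\qquad A\in\Gamma_k:=\{\sigma_1>0,\dots,\sigma_k>0\},$$
where $c>0$ is a constant.

The condition $A\in\Gamma_k$ is the standard ellipticity condition. For $k=2$ it is automatic for a suitable choice of normal, since $\sigma_1^2=|A|^2+2c$. For $k=n$ it means local strict convexity. For every $k$ it is automatic once $A$ is positive definite at one point.

The basic existence question is whether every closed Riemannian manifold contains $(k,c)$-hypersurfaces.

### Known results

For $k=1$ the answer is yes.

- Ye [Y] constructed small constant mean curvature spheres near nondegenerate critical points of the scalar curvature.
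- Pacard and Xu [PX] obtained such spheres for every metric and every large $c$.
- Zhou and Zhu [ZZ] obtained a closed solution for every metric and every $c>0$ when $3\le n+1\le7$.
- Cheng and Zhou [CZ] obtained branched immersed spheres in every Riemannian $S^3$ for almost every $c$, and for every $c$ if $\mathrm{Ric}>0$.

For $k\ge2$ the known results need further hypotheses.

- Mahmoudi [M] extended Ye's theorem to $\sigma_k$, keeping the nondegeneracy assumption.
- Rosenberg and Smith [RS], and Smith [S], showed under suitable hypotheses that the algebraic number of convex spheres of given constant Gauss–Kronecker curvature is $-\chi(M)$.

This count gives no information in odd dimensions. Rosenberg and Smith conjectured that, "under certain conditions on the Riemannian metric", $S^3$ nevertheless contains at least two immersed spheres of constant mean or constant extrinsic curvature [S, §1.1]. To my knowledge, no closed manifold was known in which existence fails for arbitrarily large values of $c$.

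### New results

Below, "countable" includes finite and empty.

**Theorem A.** *Let $G=T^m$ act smoothly and freely on a closed connected manifold $M^{n+1}$, with $1\le m\le n-1$. Let $\mathcal G$ be the set of $G$-invariant metrics whose orbits all have the same volume. Let $\mathcal C\subset(0,\infty)$ be countable. For a $C^\infty$-dense set of $g\in\mathcal G$, the following hold for all $2\le k\le n$.*

1. *The image of every $(k,c)$-hypersurface is invariant under a subtorus of dimension $m-1$.*
2. *Up to translation by $G$, and taking all $c>0$ together, only countably many of these images are not $G$-invariant. None of those has $c\in\mathcal C$.*
3. *If $k\ge n+1-m$, no $(k,c)$-hypersurface has $G$-invariant image.*
4. *If $k\ge n+2-m$, there is no $(k,c)$-hypersurface for any $c>0$.*

**Corollary B.** *For every $n\ge2$ there are real-analytic metrics on $T^{n+1}$, arbitrarily $C^\infty$-close to a flat metric, such that:*

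- *for $3\le k\le n$ there is no $(k,c)$-hypersurface for any $c>0$;*
- *the set of $c>0$ for which a closed immersed hypersurface with $\sigma_2=c$ exists is countable, and avoids a prescribed countable set.*

Thus the analogues of the Pacard–Xu and Zhou–Zhu theorems fail for every pair $2\le k\le n$.

**Corollary C.** *For even $n$ there are metrics on $S^{n+1}$, arbitrarily $C^\infty$-close to round, in which $(n,c)$-hypersurfaces exist for only countably many $c$, avoiding a prescribed countable set. In particular, there are nearly round metrics on $S^3$ with no closed immersed surface whose extrinsic curvature is a positive rational constant. On $S^3\times S^3$ there are metrics arbitrarily close to the standard one with no $(5,c)$-hypersurface for any $c$.*

So, for a prescribed value of the curvature, the extrinsic curvature part of the Rosenberg–Smith conjecture is false under any condition that holds near the round metric, such as positive or pinched sectional curvature.

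All these examples have $\chi(M)=0$, which is necessary: the reduction in [M, §5] produces small spheres from zeros of a vector field on $M$. I do not know whether the countable exceptional sets in the corollaries can be made empty.

### Idea of the proof

A solution whose $G$-orbit has dimension $l$ has $l$ independent Jacobi fields. The linearised equation has index zero, so its cokernel has dimension at least $l$. For $k=1$ the variational structure makes these obstructions vanish identically; compare [BPS]. We show that for $k\ge2$ they do not. Since the only free parameter is $c$, this forces $l\le1$.

The usual bumpy metric argument of White [W] is unavailable, because an invariant perturbation sees only averages of a cokernel element over whole fibres. Instead we differentiate the obstruction repeatedly along rapidly oscillating perturbations, like the laminates of homogenisation theory (§§3–4). This gives enough identities to localise within a fibre (§5), and then to exclude cancellation between sheets (§6). No compactness theorem is needed.

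## 2. Preliminaries

### 2.1 Algebra

Define the Newton tensors by $d\sigma_{j+1}(A)=\langle T_j(A),\cdot\rangle$, with $T_{-1}=0$ and $\sigma_0=1$. Expanding principal minors gives
$$\sigma_j\begin{pmatrix}B&\zeta\\ \zeta^{t}&s\end{pmatrix}=s\,\sigma_{j-1}(B)+\sigma_j(B)-T_{j-2}(B)(\zeta,\zeta).\tag{1}$$

We use the following standard facts [G, CNS]. The cone $\Gamma_k$ is convex, and $T_{k-1}>0$ on it. The restriction of $A\in\Gamma_k$ to a hyperplane lies in $\Gamma_{k-1}$. For $k\ge2$ and $A_1,A_2\in\Gamma_k$ with $\sigma_k(A_i)=c$, Gårding's inequality says $\langle T_{k-1}(A_1),A_2\rangle\ge kc$, with equality exactly when $A_1=A_2$. Applying it in both orders gives
$$T_{k-1}(A_1)\text{ is a positive multiple of }T_{k-1}(A_2)\ \Longrightarrow\ A_1=A_2.\tag{2}$$

### 2.2 Reduced hypersurfaces

Let $\pi:M\to Y=M/G$ be the quotient map, so $\dim Y\ge2$. Let $g$ be $G$-invariant. The action identifies all tangent spaces over $y\in Y$ with one Euclidean space $E_y$. It contains the vertical space $V\cong\mathfrak g$. Vectors orthogonal to $V$ are called horizontal.

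Consider the space of germs of hypersurfaces with $\sigma_k=c$ and $A\in\Gamma_k$, with the sheaf topology. It is locally Euclidean. It is Hausdorff by unique continuation [A], applied to the difference of two graphs. A $(k,c)$-hypersurface therefore maps onto a compact component $\hat\Sigma$ of this space. This component is itself a $(k,c)$-hypersurface with the same image in $M$.

Let $K\subset G$ be the closed subgroup preserving that image. If a translation carries one germ of $\hat\Sigma$ to another, it preserves the component $\hat\Sigma$, so it lies in $K$. Conversely, by Baire's theorem each element of $K$ carries some germ of $\hat\Sigma$ to a germ of $\hat\Sigma$, and hence preserves $\hat\Sigma$.

A field $X\in\mathfrak g$ lies in the Lie algebra $\mathfrak k$ of $K$ exactly when it is everywhere tangent to $\hat\Sigma$. Indeed, if it is transverse somewhere, its flow sweeps out an open set.

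Thus $K$ acts smoothly and freely on $\hat\Sigma$, and $\Sigma=\hat\Sigma/K$ is a closed connected hypersurface immersed in $M/K$. We call it the **reduced hypersurface** and put $l=\dim G/K$. By construction:

**(R)** Distinct points of $\Sigma$ have germs that are not translates of one another.

Geometric quantities are always computed on $\hat\Sigma$ and then regarded as objects over $\Sigma$. For $x\in\Sigma$ over $y$, we have $N(x)\in E_y$, and $A(x)$ is a symmetric form on $N(x)^\perp$. Write $T=T_{k-1}(A)$, and let $\mu$ be the push-forward to $\Sigma$ of the area measure.

A variation with normal speed $u$ changes $\sigma_k$ by $-Lu$. The operator $L$ and its adjoint are
$$Lu=T^{ij}\nabla_i\nabla_ju+\langle T,A^2+R_N\rangle u,\qquad L^*\phi=\nabla_i\nabla_j(T^{ij}\phi)+\langle T,A^2+R_N\rangle\phi,$$
where $R_N=R(\cdot,N)N$. On $K$-invariant functions these are elliptic operators on $\Sigma$, of index zero. The functions $g(X,N)$, $X\in\mathfrak g$, span an $l$-dimensional subspace of $\ker L$. Hence
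$$\dim\ker L^*\ge l.\tag{3}$$
By strong unique continuation [A], nonzero elements of $\ker L$ or $\ker L^*$ vanish only on null sets.

### 2.3 The Gauss map of the fibres

Assume $l\ge1$. The projection $\pi:\Sigma\to Y$ is a submersion exactly where $N$ is not horizontal, hence almost everywhere. Let $\Omega\subset Y$ be its open dense set of regular values, and put $\Sigma^*=\pi^{-1}(\Omega)\neq\emptyset$.

For $y\in\Omega$, the fibre $\Sigma_y$ is a closed $(l-1)$-manifold immersed in a copy of the torus $G/K$. Fix a flat invariant metric on $G/K$. The Gauss maps of the fibres form a map $p:\Sigma^*\to S^{l-1}$, the normalisation of the covector $X\mapsto g(X,N)$ on $\mathfrak g/\mathfrak k$. The map
$$\Phi=(\pi,p):\Sigma^*\to\Omega\times S^{l-1}$$
is proper, and its source and target have the same dimension.

**Lemma 1.** *$\Phi$ is a local diffeomorphism at some point.*

*Proof.* Let $j$ be the largest rank of $d(p|_{\Sigma_y})$ over all points of $\Sigma^*$, and let $O$ be the open set where it is attained. Suppose $j<l-1$.

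We use the completeness theorem for relative nullity [Fer]: on the set of maximal rank, the components of the level sets of the Gauss map of a complete hypersurface in a flat space are complete and totally geodesic in the ambient space. Here they have dimension $l-1-j\ge1$.

By Sard's theorem in the form [Fed, 3.4.3], $p(\Sigma_y\setminus O)$ has zero $j$-dimensional Hausdorff measure. So, for almost every $x\in O\cap\Sigma_y$, the entire level set through $x$ lies in $O$. Its component through $x$ is then compact, and covers a coset of a positive-dimensional subtorus of $G/K$.

Hence at almost every point of $O$ some nonzero rational vector $X\in\mathfrak g/\mathfrak k$ is tangent to $\Sigma$. There are countably many such vectors, so one of the functions $g(X,N)$ vanishes on a set of positive measure. It then vanishes identically, contradicting $X\ne0$. ∎

## 3. Choice of the metric

### 3.1 A family of metrics

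Fix the metric in $\mathcal G$ that is to be approximated, and let $v_0$ be its orbit volume. Let $\mathcal S$ be the space of smooth invariant symmetric 2-tensors. For positive definite $\gamma\in\mathcal S$ put
$$g(\gamma)=\big(v_0/\mathrm{vol}_\gamma(\text{orbit})\big)^{2/m}\gamma\in\mathcal G .$$
The derivative $H\mapsto h=dg_\gamma(H)$ is pointwise linear. At each $y$ its image consists of all symmetric forms $h$ on $E_y$ with $\operatorname{tr}_Vh=0$.

Call an invariant metric *bracket generating* if horizontal fields and their iterated brackets span $TM$. This condition is open. It is also dense, by jet transversality applied to the principal connection. Indeed, let $F_{12}$ be a $\mathfrak g$-valued component of its curvature in local coordinates. The vectors $\partial_1^iF_{12}$, $0\le i\le n$, fail to span $\mathfrak g$ only in codimension $n+2-m>\dim Y$.

For a bracket generating metric, the horizontal distribution cannot be tangent to an open piece of a hypersurface. Therefore
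$$\{x\in\Sigma: N(x)\text{ is vertical}\}\text{ is nowhere dense.}\tag{4}$$

Choose a bracket generating $\gamma_0$ near the given metric, and a sequence $\beta_j$ with dense span in $\mathcal S$. Put
$$\gamma_t=\gamma_0+\sum_jt_j\beta_j,\qquad t\in[-1,1]^{\mathbb N}.$$
Scale the $\beta_j$ so that the series converges uniformly in every $C^r$ norm, and all $\gamma_t$ are bracket generating metrics as close to $\gamma_0$ as desired. Give $[-1,1]^{\mathbb N}$ the product of the uniform probability measures. We shall prove Theorem A for $g(\gamma_t)$ for almost every $t$. It suffices to treat one $k$ at a time.

### 3.2 Charts and functionals

Consider closed subgroups $K$ with $l\ge1$, and cooriented hypersurface immersions of closed manifolds $\Sigma$ into $M/K$. There are countably many $K$ and countably many $\Sigma$, and each space of immersions is second countable. So countably many *charts* $w\mapsto f_w$ cover all these immersions up to reparametrisation. Here $f_w$ is the normal graph of a function $w$ over a fixed smooth immersion, formed with an auxiliary metric.

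In each chart let
$$z=(w,c,\phi)\in\mathcal H:=H^{n+4}(\Sigma)\times\mathbb R\times H^{n+2}(\Sigma).$$
Restrict to small $w$ for which $A\in\Gamma_k$ in the metric $g(\gamma)$, and set
$$\mathcal E(\gamma,z)=\big(\sigma_k(A)-c,\ L^*\phi\big)\in H^{n+2}\times H^n .$$
Zeros of $\mathcal E$ are smooth by elliptic regularity. At a zero, $d_z\mathcal E$ is Fredholm, since it is triangular in $(w,\phi)$ with elliptic diagonal entries.

Next we introduce some algebraic expressions. Let $\xi\neq0$ be a covector on $Y$, pulled back to $M$. Let $h$ be a symmetric form on $E_y$, and suppose $N$ is not horizontal. Restricting tensors to $N^\perp$, put
$$C_h=\xi(N)\,h-\xi\otimes h(N,\cdot)-h(N,\cdot)\otimes\xi,$$
$$D(A)=T_{k-1}(A)(\xi,\xi)>0,\qquad \Psi(A)=\frac{\sigma_k(A)-c}{D(A)},\qquad Q_j=\frac{d^j}{ds^j}\Big|_{s=0}\Psi(A+sC_h).$$
By (1), $\Psi(A+s\,\xi\otimes\xi)=\Psi(A)+s$. Consequently, for $j\ge1$,
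$$\partial_AQ_j[\xi\otimes\xi]=0,\qquad \partial_AQ_j[C_h]=Q_{j+1}.\tag{5}$$

Let $\mathcal F$ be the following collection of functionals of $(\gamma,z)$.

- **(F1)** $c-c_0$, for $c_0\in\mathcal C$.

- **(F2)** $\int\phi\,\delta_\beta\sigma_k\,d\mu$. Here $\delta_\beta\sigma_k$ is the derivative of $\sigma_k(A)$ with respect to $\gamma$ in the direction $\beta\in\mathcal S$, with the immersion fixed.

- **(F3)** $\int\chi\,\phi\,D\,Q_j\,d\mu$, for $j\ge2$. Here $U\subset Y$ is a coordinate ball, $\chi\in C_c^\infty(U)$, $\xi\ne0$ is constant in the coordinates, and $h=dg_\gamma(H)$ with $H\in\mathcal S$. The functional is defined when $\overline U\subset\Omega$.

- **(F4)** In a trivialisation $U\times G/K$ with coordinates $(y,\theta)$, write the conormal of $\Sigma$ as a positive multiple of $p\cdot d\theta+\eta\cdot dy$. Let $O_1,O_2\subset\Sigma$ be closed discs, and let $\chi\in C_c^\infty(U\times S^{l-1})$. Take the components of
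$$\int\chi\,(\eta_1-\eta_2)\,dy\,dp,\qquad \eta_i=\eta\circ(\Phi|_{O_i})^{-1}.$$
They are defined when $\Phi$ embeds both discs and $\operatorname{supp}\chi$ lies in the interior of both images.

We let $U$ and the interiors of the $O_i$ range over countable bases, and $\beta,H,\xi,\chi$ over countable dense sets. Then $\mathcal F$ is countable.

Each functional is defined on an open set. It is a sum of integrals of smooth functions of $c$, $\phi$, the 2-jet of $w$ and the 1-jet of $\gamma$ along $f_w$; for (F4), change variables back to $O_i$. Thus $\mathcal E$ and all $F\in\mathcal F$ are smooth in $(t_j,z)$ for each $j$. They and their first derivatives are continuous in $(t,z)$.

### 3.3 Identities can be differentiated

**Lemma 2.** *For almost every $t$ the following holds at every zero $z$ of $\mathcal E(\gamma_t,\cdot)$, in every chart. There is a linear map $\mathcal S\to\mathcal H$, $\beta\mapsto\dot z$, with $\|\dot z\|\le C\|\beta\|_{C^{r}}$ for some $C$ and $r$, such that*
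$$d\mathcal E(\beta,\dot z)=0,\qquad dF(\beta,\dot z)=0\ \text{ for all }F\in\mathcal F\text{ with }F(\gamma_t,z)=0.\tag{6}$$

*Proof.* Fix a chart and an index $j$. Call $t$ *bad* if, at some zero $z$, the system (6) has no solution for $\beta=\beta_j$.

First, the bad set is measurable. Since $d_z\mathcal E$ is Fredholm, unsolvability means that there are $\epsilon>0$ and finitely many $F_i$ vanishing at $(\gamma_t,z)$ with
$$\|d\mathcal E(\beta_j,\dot z)\|+\sum_i|dF_i(\beta_j,\dot z)|\ge\epsilon\quad\text{for all }\dot z .$$
This is a Borel condition on $(t,z)$. The bad set is the projection of a Borel set, so it is analytic and hence measurable.

Now fix all coordinates of $t$ except $t_j$. By Lyapunov–Schmidt reduction, the zeros of $\mathcal E$ in $(-1,1)\times\mathcal H$ are covered by countably many finite-dimensional smooth submanifolds $\mathcal N$. Adjoin to $\mathcal F$ the coordinates of $\mathcal E$ in an orthonormal basis.

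For each finite $I\subset\mathcal F$, possibly empty, let $\mathcal N_I\subset\mathcal N$ be the submanifold where the members of $I$ vanish and have independent differentials on $\mathcal N$. By Sard's theorem, almost every number is a regular value of the function $t_j$ on every $\mathcal N_I$.

At a zero lying over such a number, choose $I$ maximal among the sets for which the zero belongs to $\mathcal N_I$. The tangent space of $\mathcal N_I$ contains a vector with $dt_j=1$. By maximality, this vector is annihilated by $dF$ for every $F$ vanishing at the point. So it solves (6). By Fubini's theorem the bad set is null. Discard the bad sets for all charts and all $j$.

At a given zero, let $\mathcal H_0$ be the finite-dimensional space of solutions of (6) with $\beta=0$. It is cut out of $\ker d_z\mathcal E$ by finitely many $d_zF_i$. So on $\mathcal H_0^\perp$,
$$\|\dot z\|\le C\Big(\|d_z\mathcal E\,\dot z\|+\sum_i|d_zF_i\,\dot z|\Big).$$
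For $\beta$ in the span of the $\beta_j$, take the unique solution of (6) in $\mathcal H_0^\perp$. It is linear in $\beta$ and satisfies the stated bound. It extends to all of $\mathcal S$ by continuity. ∎

The variation $\dot z$ is smooth by elliptic regularity. The functionals (F2)–(F4) and their differentials are linear and continuous in the test objects $\beta$ and $\chi$. So if they vanish for all test objects, (6) also holds for all test objects, including complex ones.

From now on, fix $t$ as in Lemma 2 and put $g=g(\gamma_t)$. The main step is the following.

**Proposition 3.** *Let $k\ge2$, and let $\Sigma$ be a reduced $(k,c)$-hypersurface with $l\ge1$. Suppose $L^*\phi=0$, and that either $\int\phi\,d\mu=0$ or $c\in\mathcal C$. Then $\phi=0$.*

We prove it in §§4–6. Throughout, $\Sigma$ and $\phi$ satisfy its hypotheses, and $z=(w,c,\phi)$ is the corresponding zero of $\mathcal E$.

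## 4. Oscillating perturbations

Take a coordinate ball $U$ with $\overline U\subset\Omega$, a constant covector $\xi\ne0$, a tensor $H\in\mathcal S$ and a cutoff $\chi_0\in C_c^\infty(U)$. For $\lambda\to+\infty$ put
$$e_\lambda=e^{i\lambda\xi\cdot y},\qquad \beta^\lambda=\frac{2}{i\lambda}\chi_0e_\lambda H,\qquad h=dg_\gamma(H).$$
A dot denotes the derivative in the direction $(\beta^\lambda,\dot z)$ given by Lemma 2, extended complex linearly. The norm of $\dot z$ grows at most polynomially in $\lambda$.

Call a family of smooth functions or tensors on $\Sigma$ *slow* if there is a single exponent $r_0$ such that each of its $C^j$ norms is $O(\lambda^{r_0})$. For example, $\dot c$ is slow. Let $\mathcal O^d$ be the class of families
$$\lambda^de_\lambda F_\lambda+\text{slow},$$
where $F_\lambda$ is bounded in $C^\infty$ and supported over a fixed compact subset of $U$. The phase $\xi\cdot y$ has no critical point on $\pi^{-1}(U)\subset\Sigma$. This gives three standard facts.

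**(a)** A differential operator of order $j$ maps $\mathcal O^d$ to $\mathcal O^{d+j}$. Modulo $\mathcal O^{d+j-1}$ it acts by its principal symbol.

**(b)** If $P$ is elliptic of order two, $PF_\lambda\in\mathcal O^d$, and $\|F_\lambda\|_{L^2}$ grows at most polynomially, then $F_\lambda\in\mathcal O^{d-2}$. To see this, apply a parametrix with kernel supported near the diagonal. It lowers the order of the oscillating part by two [H], and its smoothing remainder contributes a slow family.

**(c)** If $F_\lambda\in\mathcal O^{-1}$ and $\chi\in C_c^\infty(\pi^{-1}U)$, then $\int\chi\,\bar e_\lambda F_\lambda\,d\mu\to0$. For the slow part, integrate by parts repeatedly.

Statements involving $\xi$ are understood over $U$, after multiplication by a cutoff.

**Lemma 4.** *Let $u$ be the normal speed of the variation. Then*
$$u\equiv-\lambda^{-2}\chi_0e_\lambda\frac{\langle T,C_h\rangle}{D}\pmod{\mathcal O^{-3}},\tag{7}$$
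$$(\phi DQ_j)^{\textstyle\cdot}\equiv\chi_0e_\lambda\,\phi DQ_{j+1}\pmod{\mathcal O^{-1}}\qquad(j\ge1).\tag{8}$$

*Proof.* With the immersion fixed, the variation of $A(X,X')$ is
$$\tfrac12\big(\nabla_N\dot g(X,X')-\nabla_X\dot g(X',N)-\nabla_{X'}\dot g(X,N)\big)$$
plus terms of order zero in $\dot g$. Modulo $\mathcal O^{-1}$ this equals $\chi_0e_\lambda C_h(X,X')$.

The first component of $d\mathcal E=0$ reads $Lu=\delta_{\beta^\lambda}\sigma_k-\dot c$. Now (a) and (b) give (7).

Since $\dot w$ is a fixed smooth multiple of $u$, it lies in $\mathcal O^{-2}$. So the variations of $N$, $h$, the induced metric and $d\mu$ lie in $\mathcal O^{-1}$. The motion of the immersion contributes $-\nabla^2u$ to $\dot A$ at leading order. Therefore
$$\dot A\equiv\chi_0e_\lambda\Big(C_h-\frac{\langle T,C_h\rangle}{D}\,\xi\otimes\xi\Big)\pmod{\mathcal O^{-1}}.$$
By (5), $\dot Q_j\equiv\chi_0e_\lambda Q_{j+1}$.

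Next, differentiate $L^*\phi=0$ in local coordinates. The variations of the Christoffel symbols, of their first derivatives, and of $\langle T,A^2+R_N\rangle$ lie in $\mathcal O^1$. Also $\dot T\in\mathcal O^0$. Hence $L^*\dot\phi\in\mathcal O^2$, and (b) gives $\dot\phi\in\mathcal O^0$.

The same equation now gives $\partial_i\partial_j(\phi T^{ij})^{\textstyle\cdot}\in\mathcal O^1$. By (a), $(\phi D)^{\textstyle\cdot}\in\mathcal O^{-1}$. This proves (8). ∎

Over $\Omega$, disintegrate $\mu$ into smooth positive measures $\mu_y$ on the fibres.

**Lemma 5.** *For every $y\in\Omega$ and $0\neq\xi\in T_y^*Y$, the function*
$$h\longmapsto\int_{\Sigma_y}\Psi(A+C_h)\,\phi\,D(A)\,d\mu_y$$
*is affine near $0$ on the space of symmetric forms on $E_y$ with $\operatorname{tr}_Vh=0$.*

*Proof.* For any $\beta\in\mathcal S$, Lemma 2 gives a solution of $\delta_\beta\sigma_k=Lu+\dot c$. Hence
$$\int\phi\,\delta_\beta\sigma_k\,d\mu=\dot c\int\phi\,d\mu=0,$$
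where we use (F1) if $c\in\mathcal C$. So all the functionals (F2) vanish, and they may be differentiated.

Take $U,\xi,H$ from the chosen countable sets. Let $\chi\in C_c^\infty(U)$, and choose $\chi_0=1$ near its support. For the test tensor $\beta=-\frac2{i\lambda}\chi\bar e_\lambda H$, the functional (F2) has the form
$$\int\bar e_\lambda\,\phi\,\big(\chi\langle T,C_h\rangle+\lambda^{-1}R_0\big)\,d\mu .$$
Here $R_0$ is a smooth expression in the 1-jet of $\gamma$ and the 2-jet of $w$, independent of $\lambda$ and supported over $\operatorname{supp}\chi$.

Differentiate this in the direction $(\beta^\lambda,\dot z)$. The variation of the phase contributes a factor $\lambda\dot w\in\mathcal O^{-1}$. The difference $\langle T,C_h\rangle-DQ_1$ is a smooth multiple of $\sigma_k-c$, so it vanishes together with its variation. By (8) and (c), the limit $\lambda\to\infty$ gives
$$\int\chi\,\phi DQ_2\,d\mu=0\quad\text{for all }\chi\in C_c^\infty(U).$$

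Suppose inductively that the functionals (F3) with index $j$ vanish for all $\chi$. Differentiate the one with test function $\chi\bar e_\lambda$ in the direction $(\beta^\lambda,\dot z)$. By (8) and (c), those with index $j+1$ vanish.

It follows that $\int_{\Sigma_y}\phi DQ_j\,d\mu_y=0$ for all $j\ge2$. By continuity this holds for all $y,\xi,h$ in the statement. Finally, $\Psi(A+C_h)$ is analytic near $h=0$, uniformly on the compact fibre, and $Q_j/j!$ is its Taylor term of degree $j$. ∎

## 5. Localisation in a fibre

**Lemma 6.** *Let $y\in\Omega$ and $x_0\in\Sigma_y$, with $\phi(x_0)\ne0$. Suppose that $\pm p(x_0)$ are regular values of $p|_{\Sigma_y}$, and that $N$ is nowhere vertical on the finite set*
$$Z=\{x\in\Sigma_y:p(x)=\pm p(x_0)\}.$$
*Then $N(x_1)=N(x_0)$ for some $x_1\in Z\setminus\{x_0\}$.*

*Proof.* Identify vectors and covectors in $E_y$. Choose orthonormal horizontal vectors $\xi,\omega$ such that
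$$\langle N,\xi\rangle\ne0\text{ on }Z,\qquad\langle N(x_0),\xi\rangle>0,\qquad\langle N(x_0),\omega\rangle\ne0 .$$
Since $\dim Y\ge2$, infinitely many $\xi$ are possible. Let $E'=\{\xi,\omega\}^\perp\supset V$. On $\Sigma_y$ write
$$N=a\,\xi+b\,\omega+r\,\nu,\qquad\nu\in E',\quad|\nu|=1,\quad r>0.$$
Here $r>0$ because $N$ is nowhere horizontal on $\Sigma_y$. The map $p$ is an odd smooth function of $\nu$. So $\nu$ is an immersion at the points of $Z$, and $\nu(x)=\pm\nu(x_0)$ implies $x\in Z$.

Put $J=2(b/r)\nu:\Sigma_y\to E'$, so that $J(x_0)\ne0$. We will prove:
$$\text{there is }x_1\ne x_0\text{ with }a(x_1)>0\text{ and }J(x_1)=J(x_0).\tag{9}$$

This implies the lemma. Indeed, $x_1\in Z$. Since $b\omega+r\nu=b(\omega+2J/|J|^2)$ at both points, we have $N(x_1)-\alpha N(x_0)\in\mathbb R\xi$, where $\alpha$ is the ratio of their vertical components. As $Z$ is finite, the same $x_1$ occurs for two nonparallel choices of $\xi$. Thus $N(x_1)=\alpha N(x_0)$, and $a(x_1)>0$ gives $\alpha=1$.

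**Step 1: an explicit formula.** Put
$$\varrho=\sqrt{b^2+r^2},\qquad W=E'\cap\nu^\perp,\qquad\tau_1=\frac{r\omega-b\nu}{\varrho},\qquad\tau_2=\varrho\,\xi-\frac a\varrho(b\omega+r\nu).$$
Then $N^\perp=W\oplus\mathbb R\tau_1\oplus\mathbb R\tau_2$ orthogonally, and $\xi$ restricts to $\varrho\tau_2$. For $s\in\mathbb R$ and $v\in E'$ take
$$h=s\,\omega\otimes\omega+\omega\otimes v+v\otimes\omega .$$
This form vanishes on $V\times V$, so Lemma 5 applies to it.

Write $v=v^\top+v_\nu\nu$ with $v^\top\in W$, and set $s'=s-2(b/r)v_\nu$. Direct computation gives $C_h|_{W\times W}=0$ and, for $X\in W$,
$$\begin{aligned}C_h(\tau_1,X)&=\frac{ar}{\varrho}\langle v,X\rangle,& C_h(\tau_1,\tau_1)&=\frac{ar^2}{\varrho^2}s',\\ C_h(\tau_2,X)&=-\frac b\varrho\langle v,X\rangle,& C_h(\tau_2,\tau_1)&=-\frac{br}{\varrho^2}s'-v_\nu .\end{aligned}\tag{10}$$

Let $B$ be the restriction of $A+C_h$ to $W\oplus\mathbb R\tau_1$, and let $\zeta$ be the restriction of $(A+C_h)(\tau_2,\cdot)$ to that space. By (1),
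$$\varrho^2\,\Psi(A+C_h)=(A+C_h)(\tau_2,\tau_2)-\frac{R(s,v)}{\sigma_{k-1}(B)},\qquad R=c-\sigma_k(B)+T_{k-2}(B)(\zeta,\zeta).$$
The first term is affine in $(s,v)$. So, for a smooth positive measure $d\mu'$ on $\Sigma_y$, Lemma 5 shows that
$$I(s,v)=\int_{\Sigma_y}\frac{R(s,v)}{\sigma_{k-1}(B)}\,\phi\,d\mu'$$
is affine near $(0,0)$.

Let $A_0=A|_W$ and $P=T_{k-3}(A_0)/\sigma_{k-2}(A_0)$. If $k\ge3$, then $A_0\in\Gamma_{k-2}$ and $P$ is positive definite. If $k=2$, then $P=0$. A second application of (1) gives
$$\sigma_{k-1}(B)=\kappa\big(q+a(s-\ell(v))-a^2P(v^\top,v^\top)\big),$$
where
$$\kappa=\frac{r^2\sigma_{k-2}(A_0)}{\varrho^2}>0,\qquad q=\frac{\sigma_{k-1}(A|_{W\oplus\mathbb R\tau_1})}{\kappa}>0,$$
$$\ell(v)=\langle J,v\rangle+\frac{2\varrho}{r}P\big(A(\tau_1,\cdot)|_W,v^\top\big).$$
All these coefficients are smooth on the compact fibre. Where $a\neq0$, we can write
$$\sigma_{k-1}(B)=a\kappa\,(s-S(v)),\qquad S(v)=\ell(v)+aP(v^\top,v^\top)-\frac qa .$$

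**Step 2: residues.** Put $\mathcal R(v)=R(S(v),v)$. This is a polynomial in $v$ whose coefficients grow at most like a power of $1/|a|$. We claim that
$$\int_{\{a>0\}}e^{S(v)}\,\mathcal R(v)\,\frac{\phi}{a\kappa}\,d\mu'=0\qquad\text{for all }v\in E'\otimes\mathbb C .\tag{11}$$

First let $v$ be real and small. Then $\sigma_{k-1}(B)>0$ at $s=0$. So $S(v)$ has the sign opposite to $a$, and $|S(v)|$ is comparable to $1/|a|$.

The function $I(\cdot,v)$ is holomorphic off the real axis and near $0$. It therefore agrees there with an affine function, and has no jump across the real axis.

On any given disc in the $s$-plane, points with sufficiently small $|a|$ contribute a holomorphic function to $I$. At the remaining points, $R/\sigma_{k-1}(B)$ is a polynomial in $s$ plus $\mathcal R(v)/\big(a\kappa(s-S(v))\big)$. By Stieltjes inversion, the push-forward of the measure $\mathcal R(v)\phi\,(a\kappa)^{-1}d\mu'$ under $x\mapsto S_x(v)$ is zero.

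Integrating $e^s$ over $s<0$ gives (11) for small real $v$. The factor $e^{-q/a}$ makes the integral absolutely convergent and entire in $v$. This proves (11) in general.

When $s=S(v)$, the number $s'$ depends on $v$ only through $v^\top$. By (10), the same holds for $B$ and for $\zeta+v_\nu\tau_1$. Since $T_{k-2}(B)(\tau_1,\tau_1)=\sigma_{k-2}(A_0)$, we obtain
$$\mathcal R(v)=\sigma_{k-2}(A_0)\,v_\nu^2+v_\nu\mathcal R_1(v^\top)+\mathcal R_0(v^\top),\tag{12}$$
with polynomials $\mathcal R_0$ and $\mathcal R_1$.

**Step 3: proof of (9) for $k\ge3$.** In (11) take $v=i\lambda\nu_0$, where $\nu_0=\nu(x_0)$ and $\lambda\to+\infty$. Then
$$\operatorname{Re}S=-a\lambda^2P(\nu_0^\top,\nu_0^\top)-q/a .$$
The vector $\nu_0^\top$ vanishes only on $Z'=\{\nu=\pm\nu_0\}\subset Z$, and $a\ne0$ there. Outside a neighbourhood of $Z'$, the arithmetic–geometric mean inequality gives $\operatorname{Re}S\le-\delta\lambda-q/(2a)$ on $\{a>0\}$, for some $\delta>0$. That region contributes an exponentially small amount.

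Near a point $x\in Z'$ with $a(x)>0$, take coordinates $x'\in\mathbb R^{l-1}$ centred at $x$. Since $\nu$ is an immersion there, $|\nu_0^\top|$ is comparable to $|x'|$. Substitute $x'=x''/\lambda$. By (12) and dominated convergence, this neighbourhood contributes
$$-\lambda^{3-l}\,e^{i\lambda\langle J(x),\nu_0\rangle}\big(\alpha_x\phi(x)+o(1)\big).$$
Here $\alpha_x$ is a positive multiple of a value of the Fourier transform of a centred Gaussian, so $\alpha_x>0$. For $l=1$ the integral is a finite sum and the same formula holds.

Consequently
$$\sum_{x\in Z',\ a(x)>0}\alpha_x\phi(x)\,e^{i\lambda\langle J(x),\nu_0\rangle}\longrightarrow0 .$$
Averaging in $\lambda$ shows that the total coefficient of each frequency vanishes. Since $\phi(x_0)\ne0$, another point $x_1$ in the sum has the same frequency as $x_0$. On $Z'$ the vector $J$ is parallel to $\nu_0$, so $J(x_1)=J(x_0)$.

**Step 4: proof of (9) for $k=2$.** Now $S(v)=\langle J,v\rangle-q/a$. By (10), $\mathcal R$ has degree two, with leading part
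$$\mathcal R^{\rm top}(v)=v_\nu^2+\frac{a^2r^2+b^2}{\varrho^2}\,|v^\top|^2 .$$
This is positive definite where $a>0$. Using (11) for imaginary $v$ and applying Fourier inversion, we get
$$\int_{\{a>0\}}\big(\mathcal R_x(\partial)F\big)(J(x))\,e^{-q/a}\frac{\phi}{a\kappa}\,d\mu'=0\qquad\text{for all }F\in C_c^\infty(E').\tag{13}$$

The map $J$ is an immersion at $x_0$, because $J/|J|=\pm\nu$ near $x_0$. Also $l-1<n-1=\dim E'$. Hence $J$ maps a small neighbourhood $O$ of $x_0$ into a regular level set $\{F_0=0\}$ of a smooth function. We may assume that $a>0$ and that $\phi$ has a fixed sign on $O$.

Suppose (9) fails. A point with $J=J(x_0)$ lies in $Z$, so it has $a\ne0$. Therefore the compact set $J(\{a\ge0\}\setminus O)$ does not contain $J(x_0)$.

In (13) take $F=\chi F_0^2$, where $\chi\ge0$ is positive at $J(x_0)$ and supported sufficiently near it. Only $O$ contributes. There $\mathcal R(\partial)F=2\chi\,\mathcal R^{\rm top}(\nabla F_0)$ along $J$. This is nonnegative, and positive at $x_0$, which contradicts (13). ∎

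## 6. Proof of Proposition 3

Suppose $\phi\neq0$. By Lemma 1 and Sard's theorem, there is a point $(y,p)$ in the image of $\Phi$ such that both $(y,\pm p)$ are regular values. Over a small neighbourhood $\mathcal W$ of $(y,p)$, and over its image under $p\mapsto-p$, the proper map $\Phi$ is a trivial finite covering.

By (4) and unique continuation, we can pass to a smaller open set $\mathcal W$ so that, on all these sheets, $\phi$ is nowhere zero and $N$ is nowhere vertical.

Fix one sheet over $\mathcal W$. By Lemma 6, each of its points has the same normal as the corresponding point of another sheet over $\mathcal W$. This covers $\mathcal W$ by finitely many closed sets, one of which has interior. After shrinking $\mathcal W$ to a small ball, we have two disjoint sheets with the same normal $N(y,p)$ at every point of $\mathcal W$.

In a local trivialisation write these sheets as $\theta=\theta_i(y,p)\in\mathbb R^l$, $i=1,2$. Equality of the normals means $\eta_1=\eta_2$. So the corresponding functionals (F4) vanish. By Lemma 2,
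$$\dot\eta_1=\dot\eta_2$$
on a ball, which we again call $\mathcal W$, for every variation supplied by that lemma.

Introduce the support functions $\psi_i=p\cdot\theta_i$. Since $p\cdot d\theta+\eta\cdot dy$ vanishes on each sheet, $\eta_i=-\partial_y\psi_i$. Under a variation at fixed $(y,p)$,
$$\dot\psi_i=p\cdot\dot\theta_i=\Lambda u_i,\qquad\Lambda=|p\cdot d\theta+\eta\cdot dy|_g .$$
Here $u_i$ is the normal speed of the $i$-th sheet, and $\Lambda>0$ is the same on both sheets. Thus
$$\partial_y\big(\Lambda(u_1-u_2)\big)=0 .$$

Apply this to the variation $\beta^\lambda$ of §4. Shrinking $\mathcal W$, we may take $\chi_0=1$ and $\xi(N)\ne0$ on it. Multiply by $\lambda\bar e_\lambda$ times a test function, integrate, and use (7) and (c). This yields
$$\Big\langle\frac{T_{k-1}(A_1)}{D(A_1)}-\frac{T_{k-1}(A_2)}{D(A_2)},\ C_h\Big\rangle=0\qquad\text{whenever }\operatorname{tr}_Vh=0,$$
where $A_i$ is the second fundamental form of the $i$-th sheet.

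These $C_h$ exhaust the symmetric forms on $N^\perp$. Indeed, $C_h=\xi(N)h$ if $h(N,\cdot)=0$. Adding a multiple of $N\otimes N$ to $h$ does not change $C_h$. It can be used to arrange $\operatorname{tr}_Vh=0$, because $N$ is not horizontal.

By (2), $A_1=A_2$. So at corresponding points the two sheets have second-order contact after a translation. Hence $d\theta_1=d\theta_2$ on $\mathcal W$, and $\theta_1-\theta_2$ is constant. The sheets are translates of each other, which contradicts (R). ∎

## 7. Proof of the main results

**Theorem A, parts 1 and 2.** Let $\Sigma$ be a reduced $(k,c)$-hypersurface with $l\ge1$. By Proposition 3, the functional $\phi\mapsto\int\phi\,d\mu$ is injective on $\ker L^*$. With (3), this gives $l=1$, which proves part 1. If $c\in\mathcal C$, Proposition 3 gives $\ker L^*=0$, contradicting (3).

The map $(u,\dot c)\mapsto Lu+\dot c$ has index one, and it is onto by Proposition 3. So near $\Sigma$ the solutions $(w,c)$ in its chart form a smooth curve. The translates of $\Sigma$ already form a regular curve of solutions. Hence all nearby solutions in the chart are translates of $\Sigma$. There are countably many charts, each second countable, so part 2 follows.

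**Part 3.** The mean curvature vector of the $G$-orbits is minus the gradient of the logarithm of their volume, so it vanishes. Suppose $l=0$. Then the orbits lie in $\hat\Sigma$, and so $\operatorname{tr}_VA=0$. But $V$ has codimension $n-m$ in $N^\perp$. If $k\ge n-m+1$, then $A|_V\in\Gamma_1$, a contradiction.

**Part 4.** Let $k\ge n-m+2$. By parts 1 and 3, only $l=1$ remains. The subspace $\mathfrak k\subset N^\perp$ has codimension $n-m+1$, so $\operatorname{tr}_{\mathfrak k}A>0$.

Let $\psi$ be the logarithm of the volume of the $K$-orbits. It is a $G$-invariant function on $M$. By the first variation formula,
$$N(\psi)=\operatorname{tr}_{\mathfrak k}A>0\quad\text{on }\hat\Sigma .$$
At a minimum point of $\psi|_{\hat\Sigma}$ we have $\nabla\psi=N(\psi)N$. So $N$ is horizontal there, and $V\subset N^\perp$.

Since $\psi$ is constant on the $G$-orbits, which are minimal, $\operatorname{tr}_V\nabla_M^2\psi=0$. At the minimum point, therefore,
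$$0\le\operatorname{tr}_V\nabla^2_{\hat\Sigma}\psi=-N(\psi)\operatorname{tr}_VA .$$
As in part 3, $\operatorname{tr}_VA>0$ at this point. This is a contradiction. ∎

**Corollary B.** Let $T^{n-1}$ act on the second factor of $T^2\times T^{n-1}$, and approximate a flat metric. With $m=n-1$, part 4 covers all $k\ge3$, and parts 2 and 3 cover $k=2$.

To obtain analytic metrics, take $\gamma_0$ and the $\beta_j$ in §3.1 to be trigonometric polynomials. Scale the $\beta_j$ so that the series also converges on a fixed complex strip. Every $g(\gamma_t)$ is then real-analytic. ∎

**Corollary C.** On $S^{n+1}$ use the Hopf action, with $m=1$ and $k=n$, and apply parts 2 and 3. For $S^3$ take $\mathcal C=\mathbb Q_{>0}$. On $S^3\times S^3$ use the product of the two Hopf actions, with $m=2$ and $k=n=5$, and apply part 4. ∎

## References

[A] N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957), 235–249.

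[BPS] R. G. Bettiol, P. Piccione, G. Siciliano, *On the equivariant implicit function theorem with low regularity and applications to geometric variational problems*, arXiv:1009.5721.

[CNS] L. Caffarelli, L. Nirenberg, J. Spruck, *The Dirichlet problem for nonlinear second order elliptic equations, III*, Acta Math. 155 (1985), 261–301.

[CZ] D. R. Cheng, X. Zhou, *Existence of constant mean curvature 2-spheres in Riemannian 3-spheres*, Comm. Pure Appl. Math. 76 (2023), 3374–3436.

[Fed] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[Fer] D. Ferus, *On the completeness of nullity foliations*, Michigan Math. J. 18 (1971), 61–64.

[G] L. Gårding, *An inequality for hyperbolic polynomials*, J. Math. Mech. 8 (1959), 957–965.

[H] L. Hörmander, *Pseudo-differential operators*, Comm. Pure Appl. Math. 18 (1965), 501–517.

[M] F. Mahmoudi, *Constant k-curvature hypersurfaces in Riemannian manifolds*, Differential Geom. Appl. 28 (2010), 1–11; arXiv:math/0610313.

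[PX] F. Pacard, X. Xu, *Constant mean curvature spheres in Riemannian manifolds*, Manuscripta Math. 128 (2009), 275–295.

[RS] H. Rosenberg, G. Smith, *Degree theory of immersed hypersurfaces*, arXiv:1010.1879.

[S] G. Smith, *Constant curvature hyperspheres and the Euler characteristic*, arXiv:1103.3235.

[W] B. White, *The space of minimal submanifolds for varying Riemannian metrics*, Indiana Univ. Math. J. 40 (1991), 161–200.

[Y] R. Ye, *Foliation by constant mean curvature spheres*, Pacific J. Math. 147 (1991), 381–396.

[ZZ] X. Zhou, J. J. Zhu, *Min-max theory for constant mean curvature hypersurfaces*, Invent. Math. 218 (2019), 441–490.
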